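# A short proof of the sharp bounds for Hardy perturbations of subordinated Bessel heat kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Jakubowski and Merz proved sharp two-sided bounds and joint continuity for the heat kernel of a fractional Bessel operator with a Hardy potential. We give a short proof of their theorem for the full range of parameters, including the critical coupling. For each sign of the potential, the upper bound comes from one inequality of the form $K\le \frac12K+C$, where $K$ is the best constant in a truncated version of the bound. The lower bound and continuity are then proved for both signs together.

## 1. Introduction

### The theorem

Let $\zeta>-1/2$, $d=2\zeta+1$ and $0<\alpha<2\wedge d$. We work on $(0,\infty)$ with the measure $m(dr)=r^{d-1}dr$. The Bessel heat kernel and the subordinated kernel are

$$
g_u(r,s)=\frac{(rs)^{1/2-\zeta}}{2u}e^{-\frac{r^2+s^2}{4u}}I_{\zeta-1/2}\Big(\frac{rs}{2u}\Big),\qquad
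p_t(r,s)=\int_0^\infty g_u(r,s)\sigma_t(u)\,du,
$$

where $\int_0^\infty e^{-\lambda u}\sigma_t(u)\,du=e^{-t\lambda^{\alpha/2}}$. For a Borel function $V$ that is bounded or nonnegative, the Schrödinger perturbation of $p$ is the series

$$
p^V_t(r,s)=\sum_{n\ge0}\ \int\limits_{0<\tau_1<\dots<\tau_n<t}\int p_{\tau_1}(r,z_1)V(z_1)p_{\tau_2-\tau_1}(z_1,z_2)\cdots V(z_n)p_{t-\tau_n}(z_n,s)\,m^{\otimes n}(dz)\,d\tau,
$$

whose zeroth term is $p_t(r,s)$. Put

$$
\Psi(\beta)=\frac{2^\alpha\,\Gamma(\frac{d-\beta}2)\,\Gamma(\frac{\alpha+\beta}2)}{\Gamma(\frac\beta2)\,\Gamma(\frac{d-\alpha-\beta}2)},\qquad -\alpha<\beta<d-\alpha .
$$

Fix $\eta\in(-\alpha,\frac{d-\alpha}2]$, and let $\kappa=\Psi(\eta)$ and $q(r)=\kappa r^{-\alpha}$. The sign of $\kappa$ is that of $\eta$. As in [BJM], define

$$
\tilde p=p^q\quad\text{if }\eta\ge0,\qquad\qquad \tilde p=\inf_n p^{\,q\vee(-n)}\quad\text{if }\eta<0 .
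$$

These kernels $p$ and $\tilde p$ are the $p^{(\alpha)}_\zeta$ and $p^{(\alpha)}_{\zeta,\eta}$ of [BJM]. Let $H(r)=(1\wedge r)^{-\eta}$. Constants in $\lesssim$ and $\asymp$, and those denoted by $C$, depend only on $d,\alpha,\eta$ and on any displayed subscripts.

**Theorem** ([BJM, Theorem 1.1]). *The kernel $\tilde p$ is jointly continuous on $(0,\infty)^3$, and*

$$
\tilde p_t(r,s)\asymp H(t^{-1/\alpha}r)\,H(t^{-1/\alpha}s)\,p_t(r,s),\qquad t,r,s>0. \tag{1}
$$

### Earlier work

For the fractional Laplacian on $\mathbb R^d$, the analogue of (1) is due to Bogdan, Grzywny, Jakubowski and Pilarczyk [BGJP] when $\eta>0$. When $\eta<0$ it is due to Jakubowski and Wang [JW] and to Cho, Kim, Song and Vondraček [CKSV]. The last paper uses a general factorization theorem for killed processes, together with barrier computations. Kinzebulatov and Semenov [KS] treat attractive potentials by desingularizing weights.

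The only proof of the full Bessel theorem that I know is the one in [BJM]. It develops the methods of [BGJP] and [JW] through more than forty auxiliary statements. Jakubowski and Szczypkowski [JS] recently simplified one part of that method, the invariance of $r^{-\eta}$, by reducing it to an integrability condition. Their results concern integral identities rather than the passage to pointwise bounds.

### What is new

The theorem is not new. The contribution is the proof, and specifically the following four simplifications.

1. **Attractive upper bound.** In [BJM, Lemmas 4.2–4.8], non-sharp exponents are improved successively by alternating pointwise and moment estimates. We replace this bootstrap by the single inequality (14).
2. **Repulsive upper bound.** In [BJM, 4.12–4.16], one iteration bounds the total mass and a second bounds the kernel. We split time unequally, as $\varepsilon+(1-\varepsilon)$, and obtain the single inequality (17). No preliminary mass estimate is needed.
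3. **Invariance.** Analytic continuation in the exponent replaces the compensated kernels and hypergeometric computations used for $\eta<0$. For $\eta>0$ we prove a crude pointwise bound first, and the critical coupling then needs no separate treatment.
4. **Lower bound and continuity.** Each is proved once for both signs. No 3G inequality or maximum principle is used anywhere.

Several ideas are borrowed. The induction giving (10) is from [BDK]. The identity (9), the averaging of the Chapman–Kolmogorov equation over time, and the chaining in Section 6 come from [BGJP, BJM]; see [JS] for a general form of (9). The bound (11) streamlines [BJM, Lemmas 3.4 and 4.3]. Self-improvement by scaling for repulsive potentials comes from [JW]. All of these are proved here.

We assume only standard facts about Bessel kernels, stable densities, bridges and perturbation series. The known estimate of the unperturbed kernel is reproved in the Appendix.

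## 2. Preliminaries

Write $P_t$ and $\tilde P_t$ for the integral operators with kernels $p_t$ and $\tilde p_t$ with respect to $m$. Put $h_\beta(r)=r^{-\beta}$ and $h=h_\eta$.

### The unperturbed kernel

The kernel $p$ is symmetric, positive and jointly continuous. It satisfies the Chapman–Kolmogorov equation, $P_t1=1$, and the scaling relation $p_t(r,s)=t^{-d/\alpha}p_1(t^{-1/\alpha}r,t^{-1/\alpha}s)$. By [BM1, Theorem 2.1], or the Appendix,

$$
p_t(r,s)\asymp t\,(t^{1/\alpha}+|r-s|)^{-1-\alpha}(t^{1/\alpha}+r+s)^{1-d}. \tag{2}
$$

Let

$$
k_t(s)=t\,(t^{1/\alpha}+s)^{-d-\alpha}\le \min\{t s^{-d-\alpha},\ s^{-d},\ t^{-d/\alpha}\}.
$$

We use (2) only through two immediate consequences:

$$
p_t(r,s)\gtrsim k_t(r\vee s)\ \text{ always},\qquad
p_t(r,s)\asymp_M k_t(s)\ \text{ if } r\le \tfrac s2\vee Mt^{1/\alpha}. \tag{3}
$$

They give two integral bounds. The first is

$$
P_th_\gamma\lesssim_\gamma h_\gamma,\qquad 0\le\gamma<d,\quad t>0. \tag{4}
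$$

To see this, split the integral defining $P_th_\gamma(r)$ at $z=r/2$. For $z\ge r/2$ use $h_\gamma(z)\le2^\gamma h_\gamma(r)$. For $z<r/2$ use $p_t(r,z)\lesssim r^{-d}$.

The second is

$$
a_t(r,s):=\int_0^t\!\!\int p_\tau(r,z)z^{-\alpha}p_{t-\tau}(z,s)\,m(dz)\,d\tau\lesssim_{t,\delta}p_t(r,s),\qquad r,s\ge\delta>0. \tag{5}
$$

The region $z\ge\delta/2$ contributes at most $t(2/\delta)^\alpha p_t(r,s)$, by Chapman–Kolmogorov. By (3) and $\alpha<d$, the remaining region contributes $\lesssim_{t,\delta}(rs)^{-d-\alpha}\lesssim_{t,\delta}k_t(r\vee s)\lesssim p_t(r,s)$.

### The perturbed kernel

Let $\mathbb E^t_{r,s}$ denote expectation for the bridge of the subordinated Bessel process $X$ from $r$ to $s$ in time $t$; see [FPY]. Under this law, $(X_{\tau_1},\dots,X_{\tau_n})$ has density $p_{\tau_1}(r,z_1)\cdots p_{t-\tau_n}(z_n,s)/p_t(r,s)$ with respect to $m^{\otimes n}$. Expanding the exponential gives the Feynman–Kac formula

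$$
p_t^V(r,s)=p_t(r,s)\,\mathbb E^t_{r,s}\exp\int_0^tV(X_\tau)\,d\tau . \tag{6}
$$

By monotone convergence, (6) with $V=q$ also represents $\tilde p$ when $\eta<0$. Thus $p^V$ is nonnegative and increasing in $V$, and $p_t^{V+c}=e^{ct}p_t^V$ for constants $c$. In particular, $0\le\tilde p\le p$ when $\eta<0$.

The series $p^V$ is symmetric and satisfies the Chapman–Kolmogorov equation [BHJ, Lemma 2]. Summing it term by term gives Duhamel's formulas, as pointwise identities between kernels:

$$
P_t^V=P_t+\int_0^tP^V_\tau VP_{t-\tau}\,d\tau=P_t+\int_0^tP_\tau VP^V_{t-\tau}\,d\tau . \tag{7}
$$

When $\eta<0$, these properties pass to $\tilde p$, with $V=q$, by dominated convergence and (5).

Finally, $\tilde p$ has the same scaling as $p$, because $q$ is homogeneous of degree $-\alpha$. Since $H(cr)\asymp_cH(r)$, each bound in (1) follows once we compare $\tilde p_t(r,s)$ with $H(r)H(s)p_t(r,s)$ at one fixed time. The case $\eta=0$ is trivial, so we assume $\eta\neq0$.

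## 3. Power functions

**Lemma.** *For $-\alpha<\beta<d-\alpha$ and $t>0$,*

$$
P_th_\beta+\Psi(\beta)\int_0^tP_\tau h_{\beta+\alpha}\,d\tau=h_\beta . \tag{8}
$$

*If moreover $\beta,\eta>0$, or $\beta=\eta<0$, then*

$$
\tilde P_th_\beta+\Psi(\beta)J=h_\beta+\kappa J,\qquad\text{where } J=\int_0^t\tilde P_\tau h_{\beta+\alpha}\,d\tau . \tag{9}
$$

*In the first case, (9) is an identity in $[0,\infty]$. In the second, all its terms are finite.*

*Proof.* First let $0<\beta<d-\alpha$. In this range the computation is well known; compare [BDK, BM2]. The function $\varphi_v(r)=v^{-d/2}e^{-r^2/(4v)}$ is a constant multiple of $g_v(r,0+)$. Hence the Bessel semigroup at time $u$ maps $\varphi_v$ to $\varphi_{u+v}$. For $0<a<d/2$, set

$$
R_a=\frac1{\Gamma(a)}\int_0^\infty v^{a-1}\varphi_v\,dv=\frac{2^{d-2a}\,\Gamma(\frac d2-a)}{\Gamma(a)}\,h_{d-2a}.
$$

We have $\int_0^\infty\sigma_\tau(u)\,d\tau=u^{\alpha/2-1}/\Gamma(\alpha/2)$, as both sides have Laplace transform $\lambda^{-\alpha/2}$. With $a=(d-\alpha-\beta)/2$, the beta integral gives

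$$
\int_0^\infty P_\tau R_a\,d\tau=\frac1{\Gamma(\frac\alpha2)\Gamma(a)}\int_0^\infty\!\!\int_0^\infty u^{\alpha/2-1}v^{a-1}\varphi_{u+v}\,du\,dv=R_{a+\alpha/2}.
$$

This says that $h_\beta=\Psi(\beta)\int_0^\infty P_\tau h_{\beta+\alpha}\,d\tau$. Applying $P_t$ and subtracting gives (8).

Now fix $t$ and $r$, and let $\beta$ vary in the strip $-\alpha<\operatorname{Re}\beta<d-\alpha$. Both integrals in (8) converge absolutely and locally uniformly in $\beta$. For the first, use $p_t(r,z)\lesssim_{t,r}(1+z)^{-d-\alpha}$. For the second, use (4). The function $\Psi$ is holomorphic in the strip, so both sides of (8) are holomorphic there. The identity theorem extends (8) to the whole strip.

To prove (9), write $B_t$ for the left side of (8). Insert the first formula of (7) into both terms on the left of (9), and interchange the time integrals. The result is

$$
B_t+\int_0^t\tilde P_\tau(qB_{t-\tau})\,d\tau=h_\beta+\int_0^t\tilde P_\tau(qh_\beta)\,d\tau=h_\beta+\kappa J .
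$$

If $\beta,\eta>0$, all integrands are nonnegative, which justifies the interchange. If $\eta<0$, then (7) gives $\tilde P_uf+\int_0^u\tilde P_\tau(|q|P_{u-\tau}f)\,d\tau=P_uf$ for $f\ge0$. Hence all the integrals converge absolutely, because those in (8) do. ∎

We also need that $\Psi$ is strictly increasing on $(0,\frac{d-\alpha}2]$. Write $\Psi(\beta)=2^\alpha G(\frac\beta2)G(\frac{d-\alpha-\beta}2)$, where $G(x)=\Gamma(x+\frac\alpha2)/\Gamma(x)$. The function $(\log\Gamma)''(x)=\sum_{n\ge0}(x+n)^{-2}$ is strictly decreasing, so $\log G$ is strictly concave. Thus $\log\Psi$ is strictly concave on $(0,d-\alpha)$ and symmetric about the midpoint, which proves the claim.

## 4. Invariance and the upper bound for $\eta>0$

In this section $H=1\vee h$.

**Step 1: $h$ is supermedian.** Let $S^N_t$ be the operator given by the terms $n\le N$ of the series for $\tilde p$. By (8), $S^0_th\le h$. If $S^N_th\le h$ for all $t$, then (8) gives

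$$
S^{N+1}_th=P_th+\int_0^tP_\tau(qS^N_{t-\tau}h)\,d\tau\le P_th+\int_0^tP_\tau(qh)\,d\tau=h .
$$

Letting $N\to\infty$, we get

$$
\tilde P_th\le h. \tag{10}
$$

**Step 2: one point away from the origin.** We claim that, for $0<\varepsilon\le1$,

$$
\tilde p_t(r,s)\lesssim_\varepsilon p_t(r,s)+h(r)k_1(s),\qquad t\le1,\quad r>0,\quad s\ge\varepsilon. \tag{11}
$$

Let $V=q\mathbf 1_{(0,\varepsilon/2)}$. Then $V\le q\le V+C_\varepsilon$, so $p_t^V\le\tilde p_t\lesssim_\varepsilon p^V_t$ by (6). For $z<\varepsilon/2$ and $u\le1$, (3) and (8) give

$$
p_u(z,s)\lesssim_\varepsilon k_1(s),\qquad P_uh(z)\ge P_1h(z)\gtrsim1 .
$$

Hence $V(z)p_u(z,s)\lesssim_\varepsilon k_1(s)\,q(z)P_uh(z)$ for all $z>0$. Duhamel's formula for $p^V$ now yields

$$
\tilde p_t(r,s)\lesssim_\varepsilon p_t(r,s)+k_1(s)\int_0^t\tilde P_\tau(qP_{t-\tau}h)(r)\,d\tau .
$$

By (7) and (10), the last integral is at most $\tilde P_th(r)\le h(r)$. This proves (11).

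Integrate (11) over $s\ge1$, and use (10) and $H\le h+\mathbf 1_{[1,\infty)}$. This gives

$$
\tilde P_tH\lesssim H,\qquad t\le1. \tag{12}
$$

**Step 3: invariance and a time-integrated bound.** Let $0<\beta<\eta$ and $\gamma=\beta+\alpha$. Then $\gamma+\eta<2\eta+\alpha\le d$, also at the critical coupling.

Fix $r$. By (11) and symmetry, $\tilde p_\tau(r,z)\lesssim_r p_\tau(r,z)+h(z)$ for $\tau\le1$. Using this for $z<1$, and $h_\gamma\le H$ for $z\ge1$, we find

$$
\tilde P_\tau h_\gamma(r)\lesssim_r P_\tau h_\gamma(r)+\int_0^1z^{-\gamma-\eta}\,m(dz)+\tilde P_\tau H(r).
$$

By (4) and (12), the right side is bounded for $\tau\le1$. So $J$ is finite in (9) with $t=1$, and we may rearrange that identity. Since $\Psi(\beta)<\kappa$ and $h_\beta\le H$,

$$
0\le(\kappa-\Psi(\beta))\int_0^1\tilde P_\tau h_{\beta+\alpha}\,d\tau=\tilde P_1h_\beta-h_\beta\le\tilde P_1H\lesssim H. \tag{13}
$$

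In particular, $\tilde P_1h_\beta\ge h_\beta$. Let $\beta\uparrow\eta$, using dominated convergence with majorant $H$. Together with (10), this gives $\tilde P_1h=h$.

Now fix $\beta\in(0,\eta)$ so that $\gamma=\beta+\alpha>\eta$. By (13), $\int_0^1\tilde P_\tau h_\gamma\,d\tau\lesssim H$, although $h_\gamma$ is more singular at the origin than $H$. This gain drives the next step.

**Step 4: absorption.** For $0<\lambda\le1$, let

$$
K(\lambda)=\sup_{r\vee s\ge\lambda}\frac{\tilde p_1(r,s)}{H(r)H(s)p_1(r,s)} .
$$

This is finite by (11) and symmetry, since $k_1(s)\lesssim p_1(r,s)$ for $r\le s$. We must bound it uniformly in $\lambda$.

Let $r\le s$, $\lambda\le s\le1$, $0<\varepsilon\le1$ and $\frac12\le t\le1$. By (3), $p_t(z,s)\lesssim1$ for all $z$. Rescaling from time $t$ to time $1$ moves points away from the origin, and $H$ is nonincreasing. Therefore

$$
\begin{aligned}
\tilde p_t(z,s)&\lesssim H(s)H(z)\big[K(\lambda)\mathbf 1_{z<\varepsilon}+K(\varepsilon)\mathbf 1_{z\ge\varepsilon}\big]\\
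&\le H(s)\big[\varepsilon^{\gamma-\eta}K(\lambda)h_\gamma(z)+K(\varepsilon)H(z)\big].
\end{aligned}
$$

Average the Chapman–Kolmogorov equation over the intermediate time, and apply (12) and (13):

$$
\tilde p_1(r,s)=2\int_0^{1/2}\!\!\int\tilde p_\tau(r,z)\,\tilde p_{1-\tau}(z,s)\,m(dz)\,d\tau
\lesssim H(r)H(s)\big[\varepsilon^{\gamma-\eta}K(\lambda)+K(\varepsilon)\big].
$$

Here $p_1(r,s)\gtrsim1$, because $r,s\le1$. The pairs with $r\vee s\ge1$ contribute at most $K(\varepsilon)$ to the supremum. Hence

$$
K(\lambda)\le C\varepsilon^{\gamma-\eta}K(\lambda)+CK(\varepsilon), \tag{14}
$$

with $C$ independent of $\lambda$ and $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon^{\gamma-\eta}\le\frac12$. Then $K(\lambda)\le2CK(\varepsilon)$ for every $\lambda$. This is the upper bound in (1).

## 5. Invariance and the upper bound for $\eta<0$

In this section $H=1\wedge h$ and $\tilde p\le p$. Taking $\beta=\eta$ in (9) gives $\tilde P_th=h$ at once.

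For $0<\lambda\le1$, let

$$
L(\lambda)=\sup_{r\ge\lambda,\ s>0}\frac{\tilde p_1(r,s)}{H(r)p_1(r,s)}\le\frac1{H(\lambda)}<\infty .
$$

The quotient is at most $1$ when $r\ge1$. So let $\lambda\le r\le1$ and $s>0$. Then $H(r)=h(r)$ and $p_1(r,s)\asymp k_1(s)$.

For $0<\varepsilon\le\frac12$, put $\delta=\varepsilon^{1/\alpha+1/d}$ and $S=2\vee\frac s2$. By (3),

$$
p_{1-\varepsilon}(z,s)\lesssim k_1(s),\qquad z\le S. \tag{15}
$$

The unperturbed bridge is unlikely to be outside $[\delta,S]$ at time $\varepsilon$. Precisely,

$$
\int_{z\notin[\delta,S]}p_\varepsilon(r,z)\,p_{1-\varepsilon}(z,s)\,m(dz)\lesssim\varepsilon\,k_1(s). \tag{16}
$$

We check the two parts of this integral separately.

- For $z<\delta\le\varepsilon^{1/\alpha}$, (3) gives $p_\varepsilon(r,z)\lesssim\varepsilon^{-d/\alpha}$. Now use (15) and $\varepsilon^{-d/\alpha}\delta^d=\varepsilon$.
- For $z>S\ge2r$, (3) gives $p_\varepsilon(r,z)\lesssim\varepsilon S^{-d-\alpha}\lesssim\varepsilon k_1(s)$. Now use $P_{1-\varepsilon}1=1$.

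By Chapman–Kolmogorov and $\tilde p\le p$,

$$
\tilde p_1(r,s)\le\int\tilde p_\varepsilon(r,z)\,p_{1-\varepsilon}(z,s)\,m(dz).
$$

On $[\delta,S]$ we have $1\le\delta^\eta h(z)$. By (15), this interval contributes at most

$$
Ck_1(s)\,\delta^\eta\,\tilde P_\varepsilon h(r)=C\delta^\eta h(r)k_1(s).
$$

On its complement we use (16) and the following bound, which comes from scaling and $\varepsilon^{-1/\alpha}r\ge\lambda$:

$$
\tilde p_\varepsilon(r,z)\le L(\lambda)H(\varepsilon^{-1/\alpha}r)\,p_\varepsilon(r,z)\le L(\lambda)\,\varepsilon^{\eta/\alpha}h(r)\,p_\varepsilon(r,z).
$$

Adding the two contributions and taking the supremum gives

$$
L(\lambda)\le C\varepsilon^{1+\eta/\alpha}L(\lambda)+C\delta^\eta+1, \tag{17}
$$

with $C$ independent of $\lambda$ and $\varepsilon$. Since $\eta>-\alpha$, we can fix $\varepsilon$ with $C\varepsilon^{1+\eta/\alpha}\le\frac12$. Then $L(\lambda)$ is bounded uniformly in $\lambda$. Thus $\tilde p_1(r,s)\lesssim H(r)p_1(r,s)$ for all $r,s>0$. By symmetry,

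$$
\tilde p_2(r,s)=\int\tilde p_1(r,z)\,\tilde p_1(s,z)\,m(dz)\lesssim H(r)H(s)\,p_2(r,s).
$$

This is the upper bound in (1).

## 6. The lower bound

From now on $\eta$ has either sign. We know the upper bound and the invariance $\tilde P_1h=h$.

For $r\le1$, the upper bound and (3) give

$$
\tilde p_1(r,z)h(z)\lesssim h(r)\,H(z)h(z)k_1(z).
$$

The function $Hhk_1$ is $m$-integrable: near $0$ because $2\eta<d$, and near $\infty$ because $\eta>-\alpha$. We can therefore fix $\delta\in(0,1)$, depending only on $d,\alpha,\eta$, such that the complement of $I=[\delta,1/\delta]$ contributes at most $h(r)/2$ to $\tilde P_1h(r)=h(r)$, for every $r\le1$.

Since $h$ is bounded on $I$, it follows that $\tilde P_1\mathbf 1_I(r)\gtrsim h(r)=H(r)$ for $r\le1$. Chapman–Kolmogorov then gives

$$
\tilde p_{t+1}(r,s)\gtrsim H(r)\inf_{z\in I}\tilde p_t(z,s),\qquad r\le1,\quad s,t>0. \tag{18}
$$

Away from the origin, Jensen's inequality in (6), together with (5), gives

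$$
\tilde p_t(r,s)\ge p_t(r,s)\exp\frac{\kappa\,a_t(r,s)}{p_t(r,s)}\gtrsim p_t(r,s),\qquad r,s\ge\delta,\quad t\in\{1,2,3\}. \tag{19}
$$

We now show that $\tilde p_3(r,s)\gtrsim H(r)H(s)p_3(r,s)$. By symmetry, assume $r\le s$.

- If $r\ge1$, this is (19).
- If $r\le1\le s$, then (18), (19) and (3) give
$$
\tilde p_3(r,s)\gtrsim H(r)\inf_{z\in I}p_2(z,s)\asymp H(r)k_1(s)\asymp H(r)p_3(r,s).
$$
- If $s\le1$, apply (18) in each variable, and then (19) and (3):
$$
\tilde p_3(r,s)\gtrsim H(r)H(s)\inf_{z,w\in I}\tilde p_1(z,w)\gtrsim H(r)H(s)\asymp H(r)H(s)p_3(r,s).
$$

This proves (1).

## 7. Continuity

Fix a compact interval $E\subset(0,\infty)$, and let $r,r',s\in E$. The second formula of (7) and Chapman–Kolmogorov give

$$
\tilde p_2(r,s)=P_1\big[\tilde p_1(\cdot,s)\big](r)+\int_0^1P_\tau\big[q\,\tilde p_{2-\tau}(\cdot,s)\big](r)\,d\tau .
$$

By (1) and (3), $\tilde p_t(z,s)\lesssim_EH(z)$ for $1\le t\le2$ and $z>0$. So both functions in square brackets are bounded in absolute value by $C_EW$, where $W=1+h_\gamma$ and $\gamma=\alpha+(\eta\vee0)<d$. Consequently,

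$$
\sup_{s\in E}|\tilde p_2(r,s)-\tilde p_2(r',s)|\lesssim_E\omega_1+\int_0^1\omega_\tau\,d\tau,
\qquad
\omega_\tau=\int|p_\tau(r,z)-p_\tau(r',z)|\,W(z)\,m(dz).
$$

For fixed $\tau$, (3) bounds the integrand of $\omega_\tau$ by the integrable function $C_{E,\tau}k_\tau W$. Hence $\omega_\tau\to0$ as $r'\to r$. By (4), $\omega_\tau\lesssim W(r)+W(r')\lesssim_E1$ uniformly in $\tau$. So $\int_0^1\omega_\tau\,d\tau\to0$ as well.

Thus $\tilde p_2$ is continuous in its first variable, locally uniformly in the second. By symmetry it is jointly continuous in $(r,s)$. Scaling then gives joint continuity of $\tilde p$ in $(t,r,s)$. This completes the proof of the Theorem. ∎

**Remark.** The isotropic $\alpha$-stable kernel on $\mathbb R^d\setminus\{0\}$, with $\alpha<2\wedge d$ and Lebesgue measure, satisfies (3) with $r=|x|$ and $s=|y|$. The Lemma holds for it with the Gaussian semigroup in place of the Bessel semigroup. Sections 2–7 therefore also prove the Euclidean estimates of [BGJP] and [JW], with intervals replaced by annuli.

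## Appendix. Proof of the unperturbed estimate (2)

We use two classical facts.

- For $\nu>-1$ and $x>0$, $I_\nu(x)\asymp_\nu x^\nu(1+x)^{-\nu-1/2}e^x$ [DLMF, §10.30].
- The stable density satisfies $\sigma_1(u)\asymp u^{-1-\alpha/2}$ for $u\ge1$, and $\sigma_1(u)\lesssim_Nu^N$ for $u\le1$ and every $N$ [Z, Chapter 2].

The first fact gives

$$
g_u(r,s)\asymp u^{-1/2}(u+rs)^{-\zeta}e^{-(r-s)^2/(4u)} .
$$

Joint continuity of $p$ follows by dominated convergence and scaling.

To prove (2), take $t=1$ and put $D=1+|r-s|$. Integrating only over $D^2\le u\le2D^2$ gives

$$
p_1(r,s)\gtrsim D^{-1-\alpha}(D^2+rs)^{-\zeta}.
$$

For the reverse bound, consider $|r-s|\le1$ and $|r-s|>1$ separately to get

$$
\sigma_1(u)\,e^{-(r-s)^2/(4u)}\lesssim_Nu^{-1-\alpha/2}(1\wedge u/D^2)^N .
$$

Substitute $u=D^2v$. The ratio $(D^2v+rs)/(D^2+rs)$ lies between $1$ and $v$, so

$$
p_1(r,s)\lesssim_N D^{-1-\alpha}(D^2+rs)^{-\zeta}\int_0^\infty v^{-(3+\alpha)/2}(1\wedge v)^N(1\vee v^{-\zeta})\,dv .
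$$

The integral is finite for large $N$, because $\zeta>-1/2$. Since $D^2+rs\asymp(1+r+s)^2$ and $-2\zeta=1-d$, this proves (2). ∎
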